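\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bxi}{\boldsymbol{\xi}}
\newcommand{\bom}{\boldsymbol{\omega}}
\newcommand{\bg}{\mathbf{g}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\jb}[1]{\langle #1\rangle}

\begin{document}

\begin{center}
{\LARGE Linearized Boltzmann Collision Operator for\\[1mm]
Polyatomic Molecules: Sharp Thresholds for\\[2mm]
Compactness and for the Schatten Classes}\bigskip

Claude. Autonomous unpublished manuscript
\end{center}

\textbf{Abstract:} {\small For a polyatomic gas with a continuous internal
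energy variable, the linearized collision operator is the collision frequency
minus an integral operator $K$. Several sufficient conditions for compactness
of $K$ are known when the number $\delta$ of internal degrees of freedom is at
least two. Here the exact threshold is found for every $\delta>0$. For the
collision kernel $E^{\zeta/2}$, where $E$ is the collision energy and
$\zeta\geq0$, the operator $K$ is compact if and only if
$\zeta<\zeta_c=\min\{\delta+3,\,3\delta/2+2\}$. If an arbitrary angular factor
in $L^q$, $1\leq q<\infty$, is allowed, the optimal condition is
$\zeta\leq\zeta_c-2/q$. For the kernel $E^{\zeta/2}$ it is also shown that $K$
belongs to the Schatten class of order $p>0$ if and only if
$\zeta<\min\{\delta+3-5/p,\,3\delta/2+2-4/p\}$. Self-adjointness, coercivity
and Fredholmness of the linearized operator are obtained for hard potentials
of any growth, with merely integrable dependence on the collision parameters.}

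\textbf{Keywords:} {\small Boltzmann equation, Polyatomic gases, Linearized
collision operator, Compactness, Schatten classes}

\textbf{MSC Classification:} {\small 82C40, 35Q20, 76P05, 47G10, 47B10}

\section{Introduction}\label{S1}

Much of the theory of the Boltzmann equation near equilibrium rests on the
splitting $\cL=\nu-K$ of the linearized collision operator, and on compactness
of $K$. For monatomic gases with angular cut-off this is classical
\cite{Gr,Dr}, and Levermore and Sun \cite{LS} proved compactness relative to
the collision frequency $\nu$ for integrable angular kernels.

For polyatomic gases described by a continuous internal energy variable
\cite{BDLP}, compactness was proved by Bernhoff \cite{Be23}. His theorem
requires $\delta\geq2$ internal degrees of freedom and a collision kernel that
is bounded in the scattering angle. Apart from a weak singularity at small
relative velocities, the kernel may grow like $E^{\zeta/2}$ in the collision
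energy $E$, with $\zeta\leq2$. A remark in \cite{Be23} extends the range to
$\zeta<\delta+1$. Brull, Shahine and Thieullen \cite{BST22,BST24} showed that
$K$ is Hilbert-Schmidt under a weighted square integrability condition in the
energy exchange parameters, which for the kernel $E^{\zeta/2}$ reads
$\zeta<\delta-2$. Duan and Li \cite{DL} obtained weighted estimates of the
integral kernel of $K$, and improved the upper bound on $\nu$, for the hard
potential models of \cite{Be23}. Mixtures and resonant collisions are treated
in \cite{Be24} and \cite{BBS}, and smoothing properties of the nonlinear gain
term in \cite{AC}. A survey is given in \cite{BBCG}. To our knowledge, the
compactness results for the present model contain no necessary condition, and
cover neither $\delta<2$ nor the integrable angular kernels of the nonlinear
Cauchy theory \cite{GP}.

In this work the admissible growth is determined exactly, for every $\delta>0$
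and every Lebesgue class of angular kernels. The critical exponent is
\begin{equation}\label{zc}
\zeta_c=\min\Big\{\delta+3,\ \frac{3\delta}{2}+2\Big\}.
\end{equation}
The first value is attained on molecules whose internal and kinetic energies
are comparable. The second, which is the smaller one for $\delta<2$, is
attained on fast molecules whose internal energy is comparable to their speed.
The compactness statements of \cite{Be23,BST24} are contained in
Theorem~\ref{T1} below. For the kernel $E^{\zeta/2}$ we also find all Schatten
classes that contain $K$. For instance, if $\delta=2$, then $K$ is compact
exactly for $\zeta<5$ and Hilbert-Schmidt exactly for $\zeta<5/2$, and every
integrable angular factor gives a compact operator exactly for $\zeta\leq3$.

As in \cite{Dr,Be23}, compactness is obtained from a Schur test and an
approximation by Hilbert-Schmidt operators. Here the test is applied on the
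space of collisions, and everything is reduced to one averaged quantity, which
can be estimated without loss. The reduction to bounded angular kernels by
density is in the spirit of \cite{LS}. For the Schatten classes, the gain term
is written as a multiple of $T^*T$, where $T$ is a weighted convolution in
momentum and energy. The operator $T$ is then studied by a lattice
decomposition, a method that goes back to Birman and Solomyak \cite{BS}.

Above the threshold $K$ is unbounded, but it remains compact relative to the
collision frequency. This is enough for self-adjointness and coercivity of
$\cL$, and for the Fredholm property.

Section~\ref{S2} describes the model, and Section~\ref{S3} contains the main
results. Compactness is proved in Section~\ref{S4}, optimality in
Section~\ref{S5}, the Schatten class criterion in Section~\ref{S6}, and the
bounds on the collision frequency in Section~\ref{S7}.

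\section{Kinetic model}\label{S2}

The model is that of \cite{BDLP,Be23}, with velocities scaled so that the
molecular mass is one. Fix $\delta>0$ and put
\[
a=\frac{\delta}{2}-1>-1,\qquad\text{so that}\qquad
\zeta_c=2\delta+1-\max\{2a,a\}.
\]
A molecule with velocity $\bxi\in\R^3$ and internal energy $I>0$ has total
energy $H=|\bxi|^2/2+I$. We label it by $x=(\bxi,H)$, which ranges over
\[
\cP=\{x\in\R^4: I(x)>0\},\qquad I(x)=H-|\bxi|^2/2 .
\]
Then $dx=d\bxi\,dI$. The inner product and norm of
$L^2=L^2(\cP,dx)=L^2(d\bxi\,dI)$ are written $(\cdot,\cdot)$ and $\|\cdot\|$,
and $\jb{x}=(1+H)^{1/2}$. The letters $c$ and $C$ stand for positive constants
that may change from line to line, and $X\asymp Y$ means $cY\leq X\leq CY$.

\subsection{Collision operator}

For two molecules $x,x_*\in\cP$ let
\[
\bg=\bxi-\bxi_*,\qquad \bG=\frac{\bxi+\bxi_*}{2},\qquad
E=\frac{|\bg|^2}{4}+I+I_* .
\]
The outcome $x',x_*'$ of a collision is parametrized by
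$(r,R,\bom)\in(0,1)^2\times\mathbb{S}^2$:
\begin{gather*}
\bxi'=\bG+\sqrt{RE}\,\bom,\qquad \bxi_*'=\bG-\sqrt{RE}\,\bom,\\
I'=r(1-R)E,\qquad I_*'=\vartheta E,\qquad\text{where }\vartheta=(1-r)(1-R).
\end{gather*}
Let $\bg'=\bxi'-\bxi_*'$, $\Psi=|\bg||\bg'|$, and
$\cos\theta=\bg\cdot\bg'/\Psi$. The collision operator is
\begin{gather*}
Q(f,f)=\int B\,\Big(f'f_*'\Big(\frac{II_*}{I'I_*'}\Big)^{a}-ff_*\Big)\,
d\mu\,dx_*,\\
d\mu=(r(1-r))^{a}(1-R)^{\delta-1}R^{1/2}\,dr\,dR\,d\bom ,
\end{gather*}
where $f_*=f(x_*)$ and so on. The measure $\mu$ is finite. The collision
kernel $B\geq0$ is always assumed to be measurable and invariant under each of
the interchanges
\begin{equation}\label{sym}
(x,x_*)\leftrightarrow(x',x_*'),\qquad x\leftrightarrow x_*,\qquad
x'\leftrightarrow x_*' .
\end{equation}

The conservation laws take the form
\[
y:=x+x_*=x'+x_*'=(2\bG,\,|\bG|^2+E),
\]
so $\bG$ and $E$ are functions of $y\in\R^4$. Moreover, $E\leq H+H_*$, and
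$|\bxi|^2/2\leq|\bg|^2+|\bxi_*|^2$. This gives
\begin{equation}\label{peetre}
H\leq4E+2H_*,\qquad
\frac{\jb{x}^2}{4\jb{x_*}^2}\leq1+E\leq\jb{x}^2\jb{x_*}^2 .
\end{equation}

The following symmetric form of the collision measure is essentially the one
in \cite[Section 2]{BST24}.

\begin{lemma}\label{L1}
For fixed $x$ and $x_*$,
\begin{equation}\label{mu}
d\mu=2E^{-\delta-1/2}(I'I_*')^a\,dx_*'\quad\text{on }\{I'>0,\ I_*'>0\}.
\end{equation}
The measure
\[
dA:=(II_*)^a\,d\mu\,dx_*\,dx=2E^{-\delta-1/2}(II_*I'I_*')^a\,dx\,dx'\,dy
\]
is invariant under the interchanges \eqref{sym}.
\end{lemma}

\begin{proof}
In spherical coordinates about $\bG$,
$d\bxi_*'\,dI_*'=\frac12E^{5/2}(1-R)R^{1/2}\,dr\,dR\,d\bom$. Multiplication by
$(I'I_*')^a=(r(1-r))^a(1-R)^{2a}E^{2a}$ gives \eqref{mu}. In the variables
$(x,x',y)$ the interchanges are $x\leftrightarrow x'$, $x\mapsto y-x$, and
$x'\mapsto y-x'$, and each of them preserves $dA$.
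\end{proof}

\subsection{Collision invariants and Maxwellian distributions}

A collision invariant is a function $\phi$ with
$\phi+\phi_*=\phi'+\phi_*'$ almost everywhere with respect to $dA$. This
notion does not depend on $\delta$. The collision invariants are the linear
combinations of $1$, $H$, and the components of $\bxi$; see
\cite[Proposition 1]{BDLP} and \cite[Proposition 2]{Be23}. We linearize around
the Maxwellian
\[
M=c_MI^ae^{-H},\qquad c_M^{-1}=(2\pi)^{3/2}\,\Gamma(\delta/2),
\]
and denote by $\mathcal{N}$ the five-dimensional space of functions
$M^{1/2}\phi$ with $\phi$ a collision invariant.

\subsection{Linearized collision operator}

For $f=M+M^{1/2}h$ and $\phi=M^{-1/2}h$, the linear part of
$-M^{-1/2}Q(f,f)$ is
\[
\cL h=M^{1/2}\int BM_*\,(\phi+\phi_*-\phi'-\phi_*')\,d\mu\,dx_*=\nu h-Kh,
\]
where $\nu=\int BM_*\,d\mu\,dx_*$. Define $F=I^ae^{-H/2}$ on $\cP$ and $F=0$
on $\R^4\setminus\cP$. By Lemma~\ref{L1}, $K=K_2-K_1$, where $K_1$ and $K_2$
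have the nonnegative symmetric kernels
\begin{align}
k_1(x,x_*)&=c_M(II_*)^{a/2}e^{-(H+H_*)/2}\int B\,d\mu,\label{k1}\\
k_2(x,x')&=4c_M(II')^{a/2}\int_{E>0}B\,E^{-\delta-1/2}F(y-x)F(y-x')\,dy .
\label{k2}
\end{align}
Equivalently, for $h=I^{a/2}u$ and $\tilde h=I^{a/2}\tilde u$,
\begin{equation}\label{weak}
\begin{split}
(K_1h,\tilde h)&=c_M\int B\,e^{-(H+H_*)/2}\,u_*\,\tilde u\,dA,\\
(K_2h,\tilde h)&=2c_M\int B\,e^{-(H_*+H_*')/2}\,u'\,\tilde u\,dA .
\end{split}
\end{equation}
If $\nu^{1/2}h\in L^2$, then the usual symmetrization gives
\begin{equation}\label{dir}
(\nu h,h)-(Kh,h)=\frac14\int BMM_*\,(\phi+\phi_*-\phi'-\phi_*')^2\,
d\mu\,dx_*\,dx ,
\end{equation}
all terms being absolutely convergent by the Cauchy-Schwarz inequality.

\section{Main results}\label{S3}

Let $\zeta\in\R$ and $\kappa<\delta+3$, and put
\[
w(E)=E^{-\kappa/2}\ \text{ for }E\leq1,\qquad
w(E)=E^{\zeta/2}\ \text{ for }E\geq1 .
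\]
Two types of bounds on the collision kernel will be considered. The first is
\begin{equation}\label{A}
B\leq b(\cos\theta)\,w(E)\bigg(1+\Big(\frac{\min\{1,E\}}{\Psi}\Big)^{s}\bigg),
\end{equation}
where $0\leq s<3$ and $0\leq b\in L^q(-1,1)$ with $1\leq q\leq\infty$. The
second is
\begin{equation}\label{B}
B\leq\beta(\cos\theta,r,R)\,w(E),\qquad
\int\beta\,\vartheta^{-t/2}\,d\mu<\infty,
\end{equation}
where $\beta\geq0$ and $t\geq0$. Recall that $\zeta_c$ is given by \eqref{zc}.

\begin{theorem}\label{T1}
Let $\delta>0$, and assume one of the following:
\begin{enumerate}
\item[(i)] the bound \eqref{A} holds, $\zeta<\zeta_c$, and
$\zeta\leq\zeta_c-2/q$;
\item[(ii)] the bound \eqref{B} holds and $\zeta\leq t$.
\end{enumerate}
Then $K$ is compact and self-adjoint on $L^2$.

More generally, let $\lambda_1,\lambda_2\in\R$. Suppose that \eqref{A} or
\eqref{B} holds, and that $\zeta-\lambda_1-\lambda_2$ satisfies the
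inequalities required of $\zeta$ in (i) or (ii), respectively. Then $\nu$ is
finite almost everywhere, and $\jb{x}^{-\lambda_1}K\jb{x}^{-\lambda_2}$ is
compact on $L^2$.
\end{theorem}

Theorem~\ref{T1} is proved in Section~\ref{S4}.

\begin{corollary}
Under (i) or (ii), $\cL$ is a nonnegative self-adjoint operator with domain
$\{h\in L^2:\nu h\in L^2\}$.
\end{corollary}

\begin{proof}
Multiplication by $\nu$ is self-adjoint on this domain, and $K$ is bounded and
symmetric. Nonnegativity follows from \eqref{dir}.
\end{proof}

\begin{remark}
In \cite[Theorem 1]{Be23} it is assumed that $\delta\geq2$ and
$B\leq CE(1+\Psi^{\gamma/2-1})$ with $0<\gamma<1$. This implies \eqref{A} with
$q=\infty$, $\kappa=0$, $s=1-\gamma/2$, and $\zeta=2$. The extension remarked
on there corresponds to $\zeta<\delta+1$, whereas $\zeta_c=\delta+3$ for
$\delta\geq2$. The restriction $s<3$ cannot be relaxed: if $s\geq3$ and
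equality holds in \eqref{A} with $b=1$, then $\nu\equiv\infty$.
\end{remark}

\begin{remark}
The assumption of \cite{BST24}, as stated in the arXiv version, is that
$a\geq0$, $\zeta\geq0$, and $B\leq\beta(r,R)E^{\zeta/2}$, with
\[
\int_{(0,1)^2}\beta^2\,(r(1-r))^{\min\{2a-1-\zeta,\,a-1\}}R(1-R)^{3a-\zeta}\,
dr\,dR<\infty .
\]
The weight here is at least $r^{a-1}(1-r)^{2a-1-\zeta}R(1-R)^{3a-\zeta}$. By
the Cauchy-Schwarz inequality, $(\int\beta\vartheta^{-\zeta/2}d\mu)^2$ is
therefore at most the above integral times
$C\int r^{a+1}(1-r)(1-R)^{a+2}\,dr\,dR$. Thus (ii) holds with $t=\zeta$.
\end{remark}

The next theorem, proved in Section~\ref{S5}, shows that the range of $\zeta$
in (i) is the largest possible.

\begin{theorem}\label{T2}
Let $\delta>0$ and $B\asymp E^{\zeta/2}(\sin\theta)^{-\alpha}$, where
$\zeta\geq0$ and $0\leq\alpha<2$. Then $K$ is compact on $L^2$ if and only if
$\zeta+\alpha<\zeta_c$, and $K$ is unbounded if $\zeta+\alpha>\zeta_c$. For
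$\alpha=0$ and $\zeta=\zeta_c$, it is bounded but not compact.
\end{theorem}

Indeed, $(\sin\theta)^{-\alpha}$ is an $L^q$ function of $\cos\theta$ when
$\alpha<2/q$. Hence, for every $q$ and every $\zeta>\zeta_c-2/q$, some kernel
satisfying \eqref{A} gives an unbounded operator $K$.

For $0<p<\infty$, let $\fS_p$ be the Schatten class of compact operators whose
singular values are $p$-summable, and put
\[
\zeta(p)=\min\Big\{\delta+3-\frac5p,\ \frac{3\delta}{2}+2-\frac4p\Big\}.
\]

\begin{theorem}\label{T3}
Let $\delta>0$, $0<p<\infty$, and $B=E^{\zeta/2}$ with $\zeta\geq0$. Then
$K\in\fS_p$ if and only if $\zeta<\zeta(p)$. In particular, $K$ is of trace
class if and only if $\zeta<\delta-2$.
\end{theorem}

The proof is given in Section~\ref{S6}.

\begin{corollary}
If $B\asymp E^{\zeta/2}$ with $\zeta\geq0$, then $K$ is a Hilbert-Schmidt
operator if and only if $\zeta<\min\{\delta+1/2,\,3\delta/2\}$.
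\end{corollary}

\begin{proof}
The kernel \eqref{k1} is square integrable, and the kernel \eqref{k2} is
pointwise comparable to the one for $B=E^{\zeta/2}$. Apply Theorem~\ref{T3}
with $p=2$.
\end{proof}

Finally, consider kernels with
\begin{equation}\label{C}
\beta_-(\cos\theta,r,R)\,E^{\zeta/2}\leq B\leq
\beta_+(\cos\theta,r,R)\,E^{\zeta/2},\qquad \zeta>-(\delta+3),
\end{equation}
where $\beta_\pm\in L^1(d\mu)$ are positive almost everywhere. No upper bound
is imposed on $\zeta$.

\begin{theorem}\label{T4}
Let $\delta>0$ and assume \eqref{C}. Then $\nu\asymp\jb{x}^{\zeta}$, and the
operators $K\nu^{-1}$ and $\nu^{-1/2}K\nu^{-1/2}$ are compact on $L^2$.
\end{theorem}

The bounds on $\nu$ are proved in Section~\ref{S7}. Given these, the
compactness is the second part of Theorem~\ref{T1}, applied to \eqref{B} with
$t=0$, $\kappa=-\zeta$, and $\lambda_1+\lambda_2=\zeta$.

\begin{corollary}
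Under \eqref{C}, $\cL$ is self-adjoint on
$D(\cL)=\{h\in L^2:\jb{x}^\zeta h\in L^2\}$, its null space is $\mathcal{N}$,
and its essential spectrum is the essential range of $\nu$. It is a Fredholm
operator if and only if $\zeta\geq0$. Moreover,
\[
(\cL h,h)\geq c\,\|\jb{x}^{\zeta/2}h\|^2\quad\text{for all }
h\in D(\cL)\cap\mathcal{N}^\perp .
\]
\end{corollary}

\begin{proof}
The operator $K$ is symmetric, and $K(1+\nu)^{-1}$ is compact. By Weyl's
theorem \cite[Section XIII.4]{RS}, a symmetric relatively compact perturbation
preserves self-adjointness, the domain, and the essential spectrum. Zero lies
outside the essential range of $\nu$ exactly when $\zeta\geq0$. The null space
is read off from \eqref{dir}.

By \eqref{dir}, the operator $1-\nu^{-1/2}K\nu^{-1/2}$ is nonnegative, with
null space $\nu^{1/2}\mathcal{N}$. It is a compact perturbation of the
identity, so
\[
(\cL h,h)\geq c\inf_{h_0\in\mathcal{N}}\|\nu^{1/2}(h-h_0)\|^2 .
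\]
The orthogonal projection $P$ of $L^2$ onto $\mathcal{N}$ is bounded for the
norm $\|\nu^{1/2}\cdot\|$, because $\nu^{\pm1/2}\mathcal{N}\subset L^2$. If
$h\perp\mathcal{N}$, then $h=(1-P)(h-h_0)$, and so
$\|\nu^{1/2}h\|\leq C\|\nu^{1/2}(h-h_0)\|$ for every $h_0\in\mathcal{N}$.
\end{proof}

\section{Compactness}\label{S4}

The proof of Theorem~\ref{T1} consists of a general criterion and an estimate
that verifies it. For a measurable function $\Phi\geq0$ of the collision
variables, and $\lambda\in\R$, define
\[
\Theta_\Phi(x)=\int\Phi\,e^{-(H_*+H_*')/4}I_*^a\,d\mu\,dx_*,\qquad
[\Phi]_\lambda=\operatorname*{ess\,sup}_{x\in\cP}\,
\jb{x}^{-\lambda}\Theta_\Phi(x).
\]
In contrast to $\nu$, the average $\Theta_B$ gives little weight to collisions
after which the second molecule has high energy.

\medskip\noindent\textbf{I. A criterion for compactness.}

\begin{lemma}\label{L2}
Let $\lambda=\lambda_1+\lambda_2$. Then, with $C$ independent of $B$,
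\[
\|\jb{x}^{-\lambda_1}K_i\jb{x}^{-\lambda_2}\|\leq C[B]_\lambda,\qquad i=1,2 .
\]
For the operator with kernel \eqref{k2}, only the first symmetry in
\eqref{sym} is needed.
\end{lemma}

\begin{proof}
We may take $h,\tilde h\geq0$ in \eqref{weak}. Let
$\ell=(\lambda_2-\lambda_1)/2$. Conservation of energy gives
$\jb{x'}\leq\jb{x}\jb{x_*}$ and $\jb{x}\leq\jb{x'}\jb{x_*'}$, whence
\[
e^{-(H_*+H_*')/2}\leq C\jb{x'}^{\ell}\jb{x}^{-\ell}e^{-(H_*+H_*')/4}.
\]
Insert this in $(K_2h,\tilde h)$, apply the Cauchy-Schwarz inequality, and use
the first interchange in \eqref{sym} in the factor that contains $u'$. The
result is
\begin{align*}
(K_2h,\tilde h)&\leq C\,\|\Theta_B^{1/2}\jb{x}^{\ell}h\|\,
\|\Theta_B^{1/2}\jb{x}^{-\ell}\tilde h\|\\
&\leq C[B]_\lambda\,\|\jb{x}^{\lambda_2}h\|\,\|\jb{x}^{\lambda_1}\tilde h\| .
\end{align*}
For $K_1$, use instead
\[
e^{-(H+H_*)/2}\leq C\,\jb{x_*}^{\ell}e^{-(H+H')/8}\cdot
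\jb{x}^{-\ell}e^{-(H_*+H_*')/8},
\]
which holds since $H+H'+H_*+H_*'=2(H+H_*)$. After the Cauchy-Schwarz
inequality, the interchange $(x,x')\leftrightarrow(x_*,x_*')$ in the factor
that contains $u_*$ leads to the same bound.
\end{proof}

\begin{definition}
A function $\Phi\geq0$ is $\lambda$-admissible if
\[
\big[(\Phi-N\one_{1/N\leq E\leq N})_+\big]_\lambda\to0
\quad\text{as }N\to\infty .
\]
\end{definition}

A function dominated by a $\lambda$-admissible function is
$\lambda$-admissible. So is $\Phi$, if $[\,|\Phi-\Phi_n|\,]_\lambda\to0$ for
some $\lambda$-admissible functions $\Phi_n$. Furthermore, for $\eta>0$,
\[
(\Phi-N\one_{1/N\leq E\leq N})_+\leq
N^{-\eta}\big(\Phi^{\eta}+E^{\eta}+E^{-\eta}\big)\Phi .
\]
Hence $\Phi$ is $\lambda$-admissible as soon as
\begin{equation}\label{room}
\big[(\Phi^{\eta}+E^{\eta}+E^{-\eta})\Phi\big]_\lambda<\infty
\quad\text{for some }\eta>0 .
\end{equation}

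\begin{proposition}\label{P1}
If $B$ is $\lambda$-admissible and $\lambda_1+\lambda_2=\lambda$, then $\nu$
is finite almost everywhere, and $\jb{x}^{-\lambda_1}K_i\jb{x}^{-\lambda_2}$
is compact for $i=1,2$.
\end{proposition}

\begin{proof}
Admissibility implies $\Theta_B<\infty$ almost everywhere, and
$\nu\leq c_Me^{H/4}\Theta_B$ because $H_*'\leq H+H_*$.

The kernel $\min\{B,N\}\one_{1/N\leq E\leq N}$ has the symmetries \eqref{sym}.
By Lemma~\ref{L2}, the corresponding weighted operators converge in norm to
those of $B$. We may therefore assume that $B\leq N\one_{1/N\leq E\leq N}$.
Then \eqref{k1} is square integrable against any polynomial weight, since
$a>-1$. This settles the case $i=1$.

For $i=2$, let $\varepsilon>0$ and
$B_\varepsilon=B\one_{\min\{I_*,I_*'\}<\varepsilon}$. This function has the
first symmetry in \eqref{sym}. Where $B\neq0$, \eqref{peetre} gives
$H\leq4N+2H_*$ and $H'\leq4N+2H_*'$, and $I_*'<\varepsilon$ implies
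$\vartheta<N\varepsilon$. Thus
\[
\Theta_{B_\varepsilon}\leq C_Ne^{-H/16}
\big(\varepsilon^{\delta/2}+\mu\{\vartheta<N\varepsilon\}\big),
\]
and, by Lemma~\ref{L2}, the contribution of $B_\varepsilon$ tends to zero in
norm as $\varepsilon\to0$.

Where $B-B_\varepsilon\neq0$, we have $\varepsilon\leq I_*,I_*'\leq N$ and
$|\bg|^2\leq4N$. In particular, the integral \eqref{k2} for $B-B_\varepsilon$
extends over a set of measure at most $C_N$. The resulting kernel is at most
$C_{N,\varepsilon}(II')^{a/2}e^{-(H+H')/4}$, which is again square integrable
against any polynomial weight.
\end{proof}

\noindent\textbf{II. Estimates of $\Theta$.}

\begin{lemma}\label{L3}
Let $0\leq s<3$, $\kappa<\delta+3$, and $\lambda\in\R$. Then
\begin{align}
\int_{E\geq1}E^{\lambda/2}(1+|\bg|^{-s})\,I_*^ae^{-H_*/4}\,dx_*
&\leq C\jb{x}^{\lambda},\label{high}\\
\int_{E\leq1}E^{(s-\kappa)/2}|\bg|^{-s}\,I_*^ae^{-H_*/4}\,dx_*
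&\leq Ce^{-H/8}.\label{low}
\end{align}
\end{lemma}

\begin{proof}
For $E\geq1$, \eqref{peetre} gives
$E^{\lambda/2}\leq C\jb{x}^\lambda\jb{x_*}^{|\lambda|}$. Since $|\bg|^{-s}$ is
locally integrable in $\R^3$, \eqref{high} follows.

For $E\leq1$, \eqref{peetre} gives $e^{-H_*/4}\leq Ce^{-H/8}$. Put
$\tau=|\bg|^2/4+I_*$. Then $\tau\leq E\leq1$, so
$E^{(s-\kappa)/2}\leq\tau^{-(\kappa-s)_+/2}$. By homogeneity, the image of the
measure $|\bg|^{-s}I_*^a\,d\bg\,dI_*$ under $\tau$ is
$C\tau^{(\delta+3-s)/2-1}d\tau$. As $\max\{s,\kappa\}<\delta+3$, this proves
\eqref{low}.
\end{proof}

The exponent $\zeta_c$ arises in the next lemma.

\begin{lemma}\label{L4}
Let $0\leq s<3$ and $0\leq b\in L^q(-1,1)$. For almost all $x,x_*$ with
$E\geq1$,
\[
\int b(\cos\theta)(1+|\bg'|^{-s})\,e^{-H_*'/4}\,d\mu
\leq C\|b\|_{L^q}\,E^{1/q-\zeta_c/2},
\]
with $C$ independent of $b$, $x$, and $x_*$.
\end{lemma}

\begin{proof}
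We have $|\bg'|\geq\sqrt R$, and $R^{(1-s)/2}$ is integrable at zero. Hence
the region $I_*'\geq E/4$ contributes at most $C\|b\|_{L^1}e^{-E/16}$.

In the region $I_*'<E/4$, write $\bxi_*'=\bG-v\bom$ with $v=|\bg'|/2$. Then
$I'=v_0^2-v^2$, where $v_0^2=E-I_*'\in[3E/4,E]$. If $\varphi$ is the angle
between $\bG$ and $\bom$, then
\[
|\bG-v\bom|^2=(v-|\bG|)^2+2v|\bG|(1-\cos\varphi).
\]
H\"older's inequality on the sphere gives
\begin{align*}
\int_{\mathbb{S}^2}b(\cos\theta)\,e^{-|\bG-v\bom|^2/8}\,d\bom
&\leq C\|b\|_{L^q}(1+v|\bG|)^{1/q-1}e^{-(v-|\bG|)^2/8}\\
&\leq C\|b\|_{L^q}(1+v)^{2/q-2}e^{-(v-|\bG|)^2/9},
\end{align*}
where the second step uses $v^2\leq(v-|\bG|)^2+2v|\bG|$. By \eqref{mu}, the
region contributes at most
\[
C\|b\|_{L^q}E^{-\delta-1/2}\int_0^{E/4}(I_*')^ae^{-I_*'/4}\,J\,dI_*',
\]
with
\[
J=\int_0^{v_0}(v_0^2-v^2)^a\,(v^2+v^{2-s})(1+v)^{2/q-2}\,
e^{-(v-|\bG|)^2/9}\,dv .
\]
The factor $(v^2+v^{2-s})(1+v)^{2/q-2}$ is integrable on $(0,1/4)$, and it is
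at most $CE^{1/q}$ on $[1/4,v_0]$. Note that $v_0/2>1/4$.

If $a\geq0$, or if $v\leq v_0/2$, then $(v_0^2-v^2)^a\leq CE^a$, and the
contribution to $J$ is at most $CE^{a+1/q}$. If $a<0$ and $v>v_0/2$, then
$(v_0^2-v^2)^a\leq CE^{a/2}(v_0-v)^a$. For $-1<a<0$,
\[
\int_{-\infty}^{v_0}(v_0-v)^ae^{-(v-|\bG|)^2/9}\,dv\leq C
\]
uniformly in $v_0$ and $\bG$, so this contribution is at most
$CE^{a/2+1/q}$. Altogether $J\leq CE^{\max\{a,a/2\}+1/q}$, and
$\max\{a,a/2\}-\delta-1/2=-\zeta_c/2$.
\end{proof}

\noindent\textbf{III. Proof of Theorem~\ref{T1}.}
Put $\lambda=\lambda_1+\lambda_2$. By Proposition~\ref{P1}, it suffices to
show that the majorant $\Phi$ of $B$ in \eqref{A} or \eqref{B} is
$\lambda$-admissible. Self-adjointness of $K$ for $\lambda_1=\lambda_2=0$ then
follows from the symmetry of $k_1$ and $k_2$.

Consider \eqref{A}. For $E\geq1$, use
$1+\Psi^{-s}\leq(1+|\bg|^{-s})(1+|\bg'|^{-s})$, Lemma~\ref{L4}, and
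\eqref{high}. For $E\leq1$, the relations $\Psi=2|\bg|\sqrt{RE}$ and
$|\bg|\leq2\sqrt E$ give
\[
\Phi\leq C\,b(\cos\theta)\,R^{-s/2}E^{(s-\kappa)/2}|\bg|^{-s},
\]
and \eqref{low} applies. Thus
\begin{equation}\label{ThA}
\Theta_\Phi\leq C\|b\|_{L^q}\jb{x}^{\zeta-\zeta_c+2/q}.
\end{equation}
If $q<\infty$, then $\min\{b,n\}\to b$ in $L^q$. Since
$\lambda\geq\zeta-\zeta_c+2/q$, the estimate \eqref{ThA} reduces the problem
to bounded $b$, and hence to $b=1$. For $b=1$, each of the three terms in
\eqref{room} satisfies a bound of the form \eqref{A} with $q=\infty$, and with
exponents that tend to $\zeta,\kappa,s$ as $\eta\to0$. The inequalities
$\zeta-\zeta_c<\lambda$, $\kappa<\delta+3$, and $s<3$ are strict. Therefore
\eqref{ThA} yields \eqref{room} for small $\eta$.

Consider \eqref{B}. For $E\geq1$, use
$e^{-H_*'/4}\leq C(I_*')^{-t/2}=C(\vartheta E)^{-t/2}$ and \eqref{high}. For
$E\leq1$, use $\vartheta\leq1$ and \eqref{low} with $s=0$. Thus
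\begin{equation}\label{ThB}
\Theta_\Phi\leq C\jb{x}^{\zeta-t}\int\beta\,\vartheta^{-t/2}\,d\mu .
\end{equation}
Since $\lambda\geq\zeta-t$, dominated convergence allows us to replace $\beta$
by $\min\{\beta,n\}\one_{\vartheta\geq1/n}$. For this function \eqref{ThB} is
available with arbitrarily large $t$, and \eqref{room} follows for small
$\eta$. \qed

\section{Optimality}\label{S5}

The lower bounds come from testing $K_2$ on unit cubes in the variable $x$.
For $j=(\bxi_j,H_j)\in\Z^4$, let $Q_j=j+[0,1)^4$. Then
\begin{equation}\label{osc}
|I(x)-I(j)|\leq3(1+|\bxi_j|)\quad\text{for }x\in Q_j .
\end{equation}
Let $\cJ$ be the set of $j$ for which $Q_j$ meets $\cP$. For $j\in\cJ$ we have
$H_j\geq0$, and we put
\[
\jb{j}=(1+H_j)^{1/2},\qquad d_j=1+|\bxi_j|+I(j)_+,\qquad
\rho_j=d_j^{\,a}\,\jb{j}^{\zeta-2\delta-1}.
\]
Call $j$ \emph{interior} if $I(j)\geq6(1+|\bxi_j|)$. In that case $I\geq3$ and
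$I\asymp d_j$ on $Q_j$. The functions $e_j=\one_{Q_j}$, with $j$ interior, are
orthonormal in $L^2$.

For $L\geq16$, consider the two families
\begin{align*}
\cJ_1(L)&=\{j:\ L\leq|\bxi_j|<2L,\ \ L^2\leq I(j)<2L^2\},\\
\cJ_2(L)&=\{j:\ L\leq|\bxi_j|<2L,\ \ 18L\leq I(j)<19L\}.
\end{align*}
They consist of interior points with $\jb{j}\asymp L$, and
\begin{equation}\label{fam}
\begin{aligned}
\#\cJ_1(L)&\asymp L^5,&\qquad\rho_j&\asymp L^{\zeta-\delta-3}
&&\text{on }\cJ_1(L),\\
\#\cJ_2(L)&\asymp L^4,&\qquad\rho_j&\asymp L^{\zeta-3\delta/2-2}
&&\text{on }\cJ_2(L).
\end{aligned}
\end{equation}

\begin{lemma}\label{L5}
If $B\geq cE^{\zeta/2}(\sin\theta)^{-\alpha}$ with $\alpha\geq0$, then
$(K_2e_j,e_j)\geq c\,\rho_j(1+|\bxi_j|)^{\alpha}$ for all interior $j$.
\end{lemma}

\begin{proof}
Let $x,x'\in Q_j$, and restrict the integral \eqref{k2} to
$y\in j+[0,1)^3\times[4,5)$. Then $x_*=y-x$ satisfies $|\bxi_*|^2<3$ and
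$3<H_*<5$, so that $3/2<I_*<5$. The same holds for $x_*'=y-x'$. Hence
$F(y-x)F(y-x')\geq c$, and $E\asymp\jb{j}^2$ by \eqref{peetre}. Moreover,
\[
|\bg|\sin\theta\leq|\bg-\bg'|=2|\bxi-\bxi'|\leq2\sqrt3,\qquad
|\bg|\geq|\bxi_j|-2\sqrt3,
\]
so $(1+|\bxi_j|)\sin\theta\leq C$. It follows that
$k_2(x,x')\geq c\rho_j(1+|\bxi_j|)^\alpha$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T2}]
If $\zeta+\alpha<\zeta_c$, then Theorem~\ref{T1}(i) applies with
$2/q=\min\{2,\zeta_c-\zeta\}>\alpha$. If $\alpha=0$ and $\zeta=\zeta_c$, then
$K$ is bounded by Lemma~\ref{L2} and \eqref{ThA}.

In all cases $\int B\,d\mu\leq CE^{\zeta/2}$, so $K_1$ is a Hilbert-Schmidt
operator by \eqref{k1}. By Lemma~\ref{L5} and \eqref{fam},
\[
(K_2e_j,e_j)\geq cL^{\zeta+\alpha-\zeta_c}
\]
on one of the families $\cJ_1(L)$, $\cJ_2(L)$. Let $L\to\infty$. As the $e_j$
are orthonormal, $K_2$ is not compact if $\zeta+\alpha\geq\zeta_c$, and not
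bounded if $\zeta+\alpha>\zeta_c$. The same is then true of $K$.
\end{proof}

\section{Schatten classes}\label{S6}

This section contains the proof of Theorem~\ref{T3}, so $B=E^{\zeta/2}$ with
$\zeta\geq0$. Functions are allowed to be complex-valued, which does not
affect singular values.

Write $\|X\|_p$ for the $\ell^p$ quasi-norm of the singular values of $X$. We
use the following standard facts \cite{Mc}: $\fS_p$ is complete;
$\|\cdot\|_p^{\min\{1,p\}}$ is subadditive;
$\|Y_1XY_2\|_p\leq\|Y_1\|\|X\|_p\|Y_2\|$; and $\|\cdot\|_p^p$ is additive over
orthogonal direct sums.

By \eqref{k2}, $K_2=4c_MT^*T$, where $T$ acts from $L^2$ to
$L^2(\{E>0\},dy)$ by
\[
(Th)(y)=W(y)\int_{\cP}F(y-x)\,I^{a/2}h(x)\,dx,\qquad
W=E^{(\zeta-2\delta-1)/4}.
\]
Thus $K_2\in\fS_p$ if $T\in\fS_{2p}$.

\medskip\noindent\textbf{I. The gain term at energies $E\geq1$.}
For $j\in\cJ$ and $l\in\Z^4$, let
\[
T_{j,l}=\one_{Q_{j+l}}\one_{E\geq1}\,T\,\one_{Q_j}.
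\]

\begin{lemma}\label{L6}
If $p>4/\zeta_c$, then $\|T_{j,l}\|_{2p}\leq C\rho_j^{1/2}e^{-c|l|}$.
\end{lemma}

\begin{proof}
The three factors of $T$ are estimated separately.

\emph{The weight $W$.} Let $x\in Q_j\cap\cP$ and $y\in Q_{j+l}$. Write
$y-x=(\mathbf{v},v_4)$, a vector of length at most $|l|+2$. Then
$E(y)=H+v_4-|\bxi+\mathbf{v}|^2/4$, and
$|\bxi+\mathbf{v}|^2\leq3H+3|\mathbf{v}|^2$. Hence
\[
H/4-C(1+|l|)^2\leq E(y)\leq H+|l|+2 ,
\]
and therefore
\begin{equation}\label{W}
W\leq C(1+|l|)^{C}\jb{j}^{(\zeta-2\delta-1)/2}
\quad\text{on }Q_{j+l}\cap\{E\geq1\}.
\end{equation}

\emph{The function $F$.} The Fourier transform of $\widetilde F=e^{H/4}F$ at
$(\boldsymbol{\eta},\tau)\in\R^3\times\R$ is, with $z=1/4+i\tau$,
\[
\int e^{-i\boldsymbol{\eta}\cdot\bxi}e^{-z(|\bxi|^2/2+I)}I^a\,d\bxi\,dI
=c_M^{-1}z^{-(\delta+3)/2}e^{-|\boldsymbol{\eta}|^2/(2z)}.
\]
Since $\operatorname{Re}(1/(2z))=1/(8|z|^2)$, its modulus is at most
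$C(1+|\boldsymbol{\eta}|+|\tau|)^{-(\delta+3)/2}$. A bound of this form is
preserved when $\widetilde F$ is translated, or multiplied by a fixed test
function.

Choose $\chi\in C_c^\infty((-2,2)^4)$ equal to one on $[-1,1]^4$, and put
\[
F_l(v)=\chi(v)F(v+l)=e^{-l_4/4}\,\chi(v)e^{-v_4/4}\,\widetilde F(v+l),
\qquad v\in\R^4 .
\]
Because $F$ vanishes outside $\cP$, we have $F_l=0$ unless $l_4\geq c|l|-C$.
The Fourier coefficients of $F_l$ on the torus
$\mathbb{T}^4=(\R/2\pi\Z)^4$ therefore satisfy
\begin{equation}\label{Fl}
|\widehat{F_l}(n)|\leq Ce^{-c|l|}(1+|n|)^{-(\delta+3)/2},\qquad n\in\Z^4 .
\end{equation}

\emph{The weight $I^{a/2}$.} Let $a_-=\max\{-a,0\}$, so that
$\zeta_c=\delta+3-a_-$. We claim that every trigonometric polynomial $U$ of
degree at most $2N$, $N\geq1$, satisfies
\begin{equation}\label{trig}
\int_{Q_j\cap\cP}I^a|U|^2\,dx\leq C\,d_j^{\,a}N^{a_-}
\int_{\mathbb{T}^4}|U|^2\,dx .
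\end{equation}
By \eqref{osc} this is clear if $a\geq0$ or if $j$ is interior. Otherwise
$a<0$ and $d_j\leq7(1+|\bxi_j|)$. The set $\{I\geq d_j/N\}$ then gives a
contribution of the required size. For the remaining set, choose a coordinate
direction in which the derivative of $I$ has modulus at least $cd_j$
throughout $Q_j$. One can take the $H$ direction if $|\bxi_j|\leq4$, and
otherwise the direction of a component of $\bxi_j$ of largest modulus. Along
each segment of $Q_j$ in this direction, the integral of
$I^a\one_{0<I<d_j/N}$ is at most $Cd_j^{\,a}N^{-a-1}$. On the same line,
$\sup|U|^2$ is at most $CN$ times the integral of $|U|^2$ over one period.
Integration in the other three variables gives \eqref{trig}.

\emph{Conclusion.} For $x\in Q_j$ and $y\in Q_{j+l}$ we have
$x-y+l\in(-1,1)^4$ and $F(y-x)=F_l(y-l-x)$. Thus, up to a translation, the
convolution in $T_{j,l}$ is the Fourier multiplier on $\mathbb{T}^4$ defined
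by $F_l$. Split it into the pieces $N\leq1+|n|<2N$, where $N=1,2,4,\dots$.
Each piece has rank at most $CN^4$. By \eqref{W}, \eqref{Fl}, and the dual
form of \eqref{trig}, the corresponding part of $T_{j,l}$ has norm at most
$C\rho_j^{1/2}e^{-c|l|}N^{-\zeta_c/2}$. Its quasi-norm in $\fS_{2p}$ is then
at most
\[
C\rho_j^{1/2}e^{-c|l|}N^{2/p-\zeta_c/2}.
\]
The exponent of $N$ is negative, and summation over $N$ proves the lemma.
\end{proof}

\begin{lemma}\label{L7}
If $\zeta<\zeta(p)$, then $\one_{E\geq1}T\in\fS_{2p}$.
\end{lemma}

\begin{proof}
For $j\in\cJ$ we have $|\bxi_j|\leq C\jb{j}$, $\jb{j}\leq d_j\leq C\jb{j}^2$,
and, by \eqref{osc}, $|I(j)|\leq3d_j$. Let $L,D\geq1$ be dyadic. The number of
$j\in\cJ$ with $L\leq\jb{j}<2L$ and $D\leq d_j<2D$ is therefore at most
$CL^3D$, and it is zero unless $cL\leq D\leq CL^2$. Hence
\begin{align*}
\sum_{j\in\cJ}\rho_j^p
&\leq C\sum_LL^{3+p(\zeta-2\delta-1)}\sum_{cL\leq D\leq CL^2}D^{1+pa}\\
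&\leq C\sum_L(1+\log L)\big(L^{5+p(\zeta-\delta-3)}
+L^{4+p(\zeta-3\delta/2-2)}\big)<\infty .
\end{align*}
Since $0\leq\zeta<\zeta(p)\leq\zeta_c-4/p$, Lemma~\ref{L6} applies. For fixed
$l$, the sum $\sum_jT_{j,l}$ is an orthogonal direct sum, so its quasi-norm is
at most $Ce^{-c|l|}$. It remains to sum over $l$.
\end{proof}

\noindent\textbf{II. Small energies and the loss term.}
The singularity at $E=0$ is handled by Galilean invariance and scaling.

\begin{lemma}\label{L8}
Let $X_{k,n}$, $k\geq1$, $n\in\Z^3$, be integral operators with
\[
\|X_{k,n}\|_p\leq C2^{-k\sigma}e^{-c|2^{-k}n|^2}.
\]
Suppose that, on the support of the kernel of $X_{k,n}$, the velocity
variables of both arguments lie within distance $C2^{-k}$ of $2^{-k}n$. If
$p\sigma>3$, then $\sum_{k,n}X_{k,n}\in\fS_p$.
\end{lemma}

\begin{proof}
For fixed $k$, split the sum over $n$ into residue classes modulo a large
fixed integer. Each class gives an orthogonal direct sum. Therefore
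$\|\sum_nX_{k,n}\|_p\leq C2^{-k\sigma+3k/p}$, which decays geometrically.
\end{proof}

\begin{lemma}\label{L9}
If $\zeta<\zeta(p)$, then $\one_{E<1}T\in\fS_{2p}$.
\end{lemma}

\begin{proof}
Use the coordinates $(\bxi,I)$ for $x$ and $(\bG,E)$ for $y$; then
$dy=8\,d\bG\,dE$. We have $T=e^{-(|\bG|^2+E)/2}\,T_0\,e^{H/2}$, where $T_0$
has the kernel
\[
E^{(\zeta-2\delta-1)/4}\,\big(E-I-|\bxi-\bG|^2\big)^{a}\,I^{a/2}\,
\one_{I+|\bxi-\bG|^2<E}.
\]
This kernel is invariant under a common translation of $\bxi$ and $\bG$. It is
homogeneous of degree $(\zeta+\delta-7)/2$ when velocities are multiplied by
$\varepsilon$ and the energies $I,E$ by $\varepsilon^2$. Under this dilation
both measures are multiplied by $\varepsilon^5$. Let
\[
\Omega_{k,n}=\{\bG\in2^{-k}(n+[0,1)^3),\ \ 4^{-k}\leq E<4^{1-k}\}.
\]
It follows that
\[
\|\one_{\Omega_{k,n}}T_0\|_{2p}
=2^{-k(\zeta+\delta+3)/2}\,\|\one_{\Omega_{0,0}}T_0\|_{2p}.
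\]
The right-hand side is finite by Lemma~\ref{L7}, because the kernel of
$\one_{\Omega_{0,0}}T_0$ has bounded support.

The sets $\Omega_{k,n}$ with $k\geq1$ partition $\{0<E<1\}$. On the support of
the kernel of $\one_{\Omega_{k,n}}T_0$ we have $I\leq1$, and both $\bG$ and
$\bxi$ lie within distance $4\cdot2^{-k}$ of $2^{-k}n$. There, the product of
the suprema of $e^{-|\bG|^2/2}$ and $e^{H/2}=e^{|\bxi|^2/4+I/2}$ is at most
$Ce^{-|2^{-k}n|^2/8}$. Now apply Lemma~\ref{L8}, with $2p$ in place of $p$, to
$X_{k,n}=\one_{\Omega_{k,n}}T$. The required inequality
$p(\zeta+\delta+3)>3$ holds, since $\zeta(p)>0$ implies $p(\delta+3)>5$.
\end{proof}

\begin{lemma}\label{L10}
If $p(\zeta+\delta+3)>3$, then $K_1\in\fS_p$.
\end{lemma}

\begin{proof}
Use the coordinates $(\bxi,I)$. First let $S$ be a Schwartz function on
$\R^8$. Then the kernel $(II_*)^{a/2}S$, restricted to $I,I_*>0$, defines an
operator in every class $\fS_p$. Indeed, expand $S$ in products of Hermite
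functions of $(\bxi,I)$ and of $(\bxi_*,I_*)$. The coefficients decrease
faster than any power of the indices. The norms of the Hermite functions in
$L^2(I^a\one_{I>0}\,d\bxi\,dI)$ are bounded by a Schwartz seminorm, and so
grow at most polynomially. The operator is thus a sum of rank one operators
with rapidly decreasing norms.

By \eqref{k1}, $k_1=C(II_*)^{a/2}e^{-(H+H_*)/2}E^{\zeta/2}$. Take a smooth
nondecreasing function $\psi_0$ with $\psi_0=0$ on $(-\infty,1]$ and
$\psi_0=1$ on $[2,\infty)$. Put $\psi(E)=\psi_0(E)-\psi_0(E/4)$, so that
\[
1=\psi_0(E)+\sum_{k\geq1}\psi(4^kE)\quad\text{for }E>0 .
\]
The kernel $k_1\psi_0(E)$ is of the type just treated, as one sees by
inserting the factor $\psi_0(I+2)\psi_0(I_*+2)$, which equals one for
$I,I_*>0$.

Let $Y_{k,n}$ be the operator with kernel
\[
\one_{\bxi\in2^{-k}(n+[0,1)^3)}\,(II_*)^{a/2}E^{\zeta/2}\psi(4^kE).
\]
The same argument, with an additional smooth cut-off in $\bxi$, shows that
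$Y_{0,0}\in\fS_p$. The function $(II_*)^{a/2}E^{\zeta/2}$ is homogeneous of
degree $\zeta+\delta-2$. Translation and scaling, as in Lemma~\ref{L9}, give
$\|Y_{k,n}\|_p=2^{-k(\zeta+\delta+3)}\|Y_{0,0}\|_p$. Lemma~\ref{L8}, applied
to $X_{k,n}=e^{-H/2}Y_{k,n}e^{-H/2}$, completes the proof.
\end{proof}

\noindent\textbf{III. Proof of Theorem~\ref{T3}.}
If $\zeta<\zeta(p)$, then $K_2\in\fS_p$ by Lemmas~\ref{L7} and~\ref{L9}, and
$K_1\in\fS_p$ by Lemma~\ref{L10}.

Conversely, suppose that $K\in\fS_p$ and $\zeta\geq\zeta(p)$. By
Theorem~\ref{T2}, $\zeta<\zeta_c$. The function $\zeta(p)$ increases
continuously to $\zeta_c$, and the classes $\fS_p$ increase with $p$. After
increasing $p$, we may therefore assume that $\zeta=\zeta(p)$. Then
$p(\delta+3)\geq5$, so $K_1\in\fS_p$ by Lemma~\ref{L10}, and hence
$K_2\in\fS_p$.

For interior $j$, the function $Te_j$ is supported in $\{E\geq3\}$.
Lemma~\ref{L6}, used with any sufficiently large exponent, gives for interior
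$i$ and $j$
\[
|(K_2e_i,e_j)|\leq C\sum_{n\in\Z^4}\|T_{i,n-i}\|\,\|T_{j,n-j}\|
\leq C(\rho_i\rho_j)^{1/2}e^{-c|i-j|}.
\]
On the other hand, $(K_2e_j,e_j)\geq c_0\rho_j$ for some $c_0>0$, by
Lemma~\ref{L5}. Choose an integer $N$ so large that
$C\sum_{n\in\Z^4\setminus\{0\}}e^{-cN|n|}\leq c_0/2$. For every finite sum
$h=\sum h_je_j$ over interior points in one residue class modulo $N\Z^4$, we
then have
\[
(K_2h,h)\geq\frac{c_0}{2}\sum_j\rho_j|h_j|^2 .
\]
By the min-max principle, the sum of $\rho_j^p$ over the interior points of
this class is at most $(2/c_0)^p\|K_2\|_p^p$. There are finitely many classes,
so the sum over all interior points is finite.

However, since $\zeta=\zeta(p)$, \eqref{fam} shows that the sum of $\rho_j^p$
over $\cJ_1(L)\cup\cJ_2(L)$ is bounded below by a positive constant. These
sets are disjoint for different dyadic $L$, and we have a contradiction. \qed

\section{Bounds on the collision frequency}\label{S7}

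It remains to prove the first assertion of Theorem~\ref{T4}. For $\delta\geq2$
and $B\asymp E^{\zeta/2}$ with $0<\zeta\leq2$, it is known from
\cite{Be23,DL}.

\begin{proof}
The integrals $\int\beta_\pm\,d\mu$ are positive constants, independent of the
direction of $\bg$. Hence \eqref{C} gives
\[
\nu\asymp\int_{\cP}E^{\zeta/2}I_*^ae^{-H_*}\,dx_* .
\]
The bound $\nu\leq C\jb{x}^\zeta$ follows from Lemma~\ref{L3} with $s=0$,
$\lambda=\zeta$, and $\kappa=-\zeta$. For the lower bound, restrict the
integral to $|\bxi_*|\leq1$ and $1\leq I_*\leq2$. There $E\geq1$, and
$E\asymp\jb{x}^2$ by \eqref{peetre}. Thus $\nu\geq c\jb{x}^\zeta$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AC} R. Alonso and M. \v{C}oli\'c, Regularity theory for the space
homogeneous polyatomic Boltzmann flow, arXiv:2510.10523.

\bibitem{Be23} N. Bernhoff, Linearized Boltzmann collision operator: II.
Polyatomic molecules modeled by a continuous internal energy variable,
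\emph{Kinet. Relat. Models}, \textbf{16} (2023), 828--849; arXiv:2201.01377.

\bibitem{Be24} N. Bernhoff, Compactness property of the linearized Boltzmann
collision operator for a mixture of monatomic and polyatomic species,
arXiv:2303.05845.

\bibitem{BBCG} N. Bernhoff, L. Boudin, M. \v{C}oli\'c and B. Grec, Compactness
of linearized Boltzmann operators for polyatomic gases, arXiv:2407.11452.

\bibitem{BS} M. Sh. Birman and M. Z. Solomyak, Estimates of singular numbers
of integral operators, \emph{Russian Math. Surveys}, \textbf{32} (1977),
15--89.

\bibitem{BBS} T. Borsoni, L. Boudin and F. Salvarani, Compactness property of
the linearized Boltzmann operator for a polyatomic gas undergoing resonant
collisions, arXiv:2204.10551.

\bibitem{BDLP} J.-F. Bourgat, L. Desvillettes, P. Le Tallec and B. Perthame,
Microreversible collisions for polyatomic gases and Boltzmann's theorem,
\emph{Eur. J. Mech. B Fluids}, \textbf{13} (1994), 237--254.

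\bibitem{BST22} S. Brull, M. Shahine and P. Thieullen, Compactness property of
the linearized Boltzmann operator for a diatomic single gas model,
\emph{Netw. Heterog. Media}, \textbf{17} (2022), 847--861.

\bibitem{BST24} S. Brull, M. Shahine and P. Thieullen, Fredholm property of
the linearized Boltzmann operator for a polyatomic single gas model,
\emph{Kinet. Relat. Models}, \textbf{17} (2024), 234--252; arXiv:2208.14343.

\bibitem{Dr} H. B. Drange, The linearized Boltzmann collision operator for
cut-off potentials, \emph{SIAM J. Appl. Math.}, \textbf{29} (1975), 665--676.

\bibitem{DL} R. Duan and Z. Li, Global bounded solutions to the Boltzmann
equation for a polyatomic gas, arXiv:2210.05191.

\bibitem{GP} I. M. Gamba and M. Pavi\'c-\v{C}oli\'c, On the Cauchy problem for
Boltzmann equation modeling a polyatomic gas, \emph{J. Math. Phys.},
\textbf{64} (2023), 013303.

\bibitem{Gr} H. Grad, Asymptotic theory of the Boltzmann equation, II, in
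\emph{Rarefied Gas Dynamics}, Vol. I, Academic Press, 1963, 26--59.

\bibitem{LS} C. D. Levermore and W. Sun, Compactness of the gain parts of the
linearized Boltzmann operator with weakly cutoff kernels, \emph{Kinet. Relat.
Models}, \textbf{3} (2010), 335--351.

\bibitem{Mc} C. A. McCarthy, $c_p$, \emph{Israel J. Math.}, \textbf{5} (1967),
249--271.

\bibitem{RS} M. Reed and B. Simon, \emph{Methods of Modern Mathematical
Physics IV: Analysis of Operators}, Academic Press, 1978.

\end{thebibliography}

\end{document}
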